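\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\imp}{\mathrm{imp}}
\newcommand{\dtree}{d_{tree}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\myparagraph}[1]{\medskip\noindent {\bf #1\ }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Power of Active Testing in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
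\maketitle

\begin{abstract}
An {\em active} property tester, as defined by Balcan, Blais, Blum, and
Yang, receives a polynomial-size pool of unlabeled examples and
adaptively chooses which ones to have labeled. A {\em passive} tester
pays for every example it sees. We determine the power of both models,
up to polylogarithmic factors, for every rotation-invariant property of
boolean functions on the sphere in $\R^n$, whenever the number of labels
is below $n$.

Our main theorem is that the two models coincide in this range. Any
active tester with $q \le n/\polylog(n)$ labels can be simulated from
$q\cdot\polylog(n)$ random labeled examples. Nothing is assumed about
the functions beyond measurability, and the overhead does not depend on
the distance parameter. The range is optimal: with $\tilde O(n)$ labels,
active testers can beat passive ones by an arbitrary polynomial factor.

The simulation comes from a complete list of what such a tester can
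observe: one numerical invariant of the function for each tree. This
gives an explicit formula for the testing dimension of every invariant
property. It also shows that the known $\tilde O(\sqrt n)$-label tester
for linear threshold functions is exceptional. A learnable invariant
class can be tested with $n^{2/3}/\polylog(n)$ labels only if all of its
members are close to linear threshold functions, and testing
intersections of two of them takes $\tilde\Omega(n)$ labels, as many as
learning.
\end{abstract}

\section{Introduction}

Before paying for enough labels to learn a classifier, one would like to
know whether the chosen hypothesis class fits the data at all. Property
testing formalizes this question~\cite{GGR98}. Its standard model lets
the algorithm ask for the label of any point it can write down, which is
rarely possible in applications. Balcan, Blais, Blum, and
Yang~\cite{BBBY12} therefore proposed {\em active testing}, where labels
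may be requested only for members of a polynomial-size random pool. The
model lies between membership queries and {\em passive}
testing~\cite{GGR98,KR00}, where the algorithm has no choice of points.

Their two main examples behave very differently. For unions of $d$
intervals on the line, choosing points brings the number of labels from
$\Theta(\sqrt d)$ down to a constant. For linear threshold functions
(LTFs) in $\R^n$, their tester uses $\tilde O(\sqrt n)$ labels, far
fewer than the $\Theta(n)$ needed to learn, but it makes no use of the
pool. Their lower bound for active testers was $\tilde\Omega(n^{1/3})$,
and they asked whether a better tester exists.

Behind this question are two general ones. In high dimensions, when does
the freedom to choose examples save labels? And which properties can be
tested with fewer labels than it takes to learn even one direction? We
answer both for all properties that do not depend on the choice of an
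orthonormal coordinate system.

\subsection{Our Results}

We work with the uniform distribution on the unit sphere $\Sph$, and
call a property {\em invariant} if it is closed under rotations.
Section~\ref{sec:gauss} transfers the results to the Gaussian
distribution.

\myparagraph{Active testing reduces to passive testing.}
If an invariant property has an active tester with $q\le n/\polylog(n)$
labels, then it has a passive tester with $q\cdot\polylog(n)$ examples
(Theorem~\ref{thm:main}). The simulation reproduces the distribution of
the algorithm's whole view on a randomly rotated input. It therefore
applies equally to tolerant testing and to estimating any invariant
quantity. Larger pools are also covered: for a pool of size $u$ the
overhead is polynomial in $\log(un)$.

\myparagraph{A threshold at $n$ labels.}
For every constant $a$, some invariant property has an active tester
with $\tilde O(n)$ labels and requires $\Omega(n^a)$ examples passively
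(Theorem~\ref{thm:sharp}). So the pool becomes useful just when the
tester can afford to learn a direction.

\myparagraph{Testing dimension.}
The testing dimensions of~\cite{BBBY12} are defined by optimizing over
all pairs of distributions on functions. For invariant properties we
replace them by a formula (Theorem~\ref{thm:dim}). Each tree $T$ defines
a {\em tree moment} $t_T(f)$. For one vertex it is the mean of $f$, and
for one edge it is the self-correlation statistic used to test
LTFs~\cite{MORS10,BBBY12}. Roughly, $q\le n$ labels reveal the moment of
a $k$-vertex tree to within $\sqrt{n^{k-1}/q^k}$, and they reveal no
other invariant information.

\myparagraph{Which classes can be tested.}
Suppose a learnable invariant class has an active $\eps$-tester with
$n^{k/(k+1)}/\polylog(n)$ labels. Then each of its members is
$\eps$-close to a function of $4^k$ linear forms. For $k=2$, each member
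is $4\eps$-close to an LTF (Theorem~\ref{thm:structure}). We also obtain
$\tilde\Omega(n)$ lower bounds for intersections of two LTFs and for
tolerant testing of LTFs. The simplest case, $k=1$, gives
$\tilde\Omega(\sqrt n)$ for LTFs themselves.

\myparagraph{Techniques.}
The difficulty is to show that two arbitrary functions with similar tree
moments look alike to an adaptive algorithm. Beyond $\sqrt n$ labels,
neither function need look like random noise, so the usual comparison
with a null distribution is not available. We first show that the labels
behave like coin flips whose biases form a weak, smooth random field. We
then construct an {\em inverse} of this field, by negating both its
values and the inner products between pool points. A tree has one more
vertex than it has edges, so the leading cumulants of the inverse are
the negatives of those of the field. Adding a field together with its
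inverse turns out to be undetectable. To pass from $f$ to $g$, we add
the field of $g$ with its inverse, and then remove that inverse together
with the field of $f$.

\subsection{Related Work}

{\bf Active and passive testing.}
Alon, Hod, and Weinstein~\cite{AHW16} compared the two models for
several specific classes on the hypercube, and Blum and Hu~\cite{BH18}
gave tolerant active testers for unions of intervals. Blais and
Yoshida~\cite{BY19} characterized the properties testable from a
constant number of random examples. For LTFs, Harms~\cite{Har19}
extended the $\tilde O(\sqrt n)$ tester to all rotation-invariant
distributions, while distribution-free testing is nearly as hard as
learning~\cite{BFH21,CP22,CFHPS26}. Chen, Ferreira Pinto, Harms, and
Servedio~\cite{CFHS26} proved an $\Omega(n^{2/3})$ passive lower bound
for Gaussians with slightly perturbed covariance, using a pair of
instances with matching mean and self-correlation. For {\em learning}
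LTFs, pools are compared with membership queries in~\cite{DKM24,Sha26}.
We know of no earlier general simulation of active testers by passive
ones.

\medskip\noindent
{\bf Tree statistics.}
Kong and Valiant~\cite{KV18} used path-shaped statistics to estimate the
quality of the best linear predictor from $o(n)$ examples. The dominance
of trees among diagrams is familiar from message passing and low-degree
estimation~\cite{MW22}; see~\cite{KMW24} for invariant tensor networks
in inference. Our estimator follows these ideas. The main new point is
the converse, against arbitrary adaptive algorithms.

\medskip\noindent
{\bf Tools.}
We use the Brascamp--Lieb inequality on $SO(n)$~\cite{BCLM11}, which
extends work of Carlen, Lieb, and Loss~\cite{CLL04}. We combine it with
a bound on elementary symmetric polynomials in the style
of~\cite{GY20,HN24}. Sampling a function by random subspaces is due to
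Klartag and Regev~\cite{KR11}. The expansion of cumulants by repeated
integration by parts is due, in Gaussian space, to Nourdin and
Peccati~\cite{NP10}. Interpolation and iterated martingale bounds were
used against decision trees in~\cite{BS21,GTW21}.

\section{The Model and Tree Moments}
\label{sec:model}

Throughout, $n$ exceeds a large absolute constant and all functions are
Borel. A {\em property} $\calP$ is a set of functions $\Sph\to\{0,1\}$.
It is {\em invariant} if $f\circ R\in\calP$ whenever $f\in\calP$ and
$R\in SO(n)$. We also allow inputs $f:\Sph\to[0,1]$. The label of $x$ is
then an independent bit with mean $f(x)$.

\begin{definition}
A {\em $(u,q)$-algorithm} draws a pool of $u$ independent uniform points
of $\Sph$ and adaptively requests the labels of $q$ of them. It is
{\em passive} if $u=q$. It is an {\em $\eps$-tester} for $\calP$ if,
with probability at least $\frac23$, it accepts each $f\in\calP$ and
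rejects each boolean $f$ that differs from every member of $\calP$ on
measure at least $\eps$. An {\em active} tester has $u=n^{O(1)}$. The
{\em rotated view} of an algorithm on $f$ is the joint law of its pool,
coins, and labels on input $f\circ R$, for a uniformly random
$R\in SO(n)$.
\end{definition}

Write $f=\sum_{d\ge0}f_d$, where $f_d$ is a homogeneous harmonic
polynomial of degree $d$. There is a unique symmetric traceless tensor
$\hat f_d$ of order $d$ with
\[
f_d(x)=\frac{n^{d/2}}{d!}\ip{\hat f_d}{x^{\otimes d}}.
\]
For example, $\hat f_0=\E f$ and $\hat f_1=\sqrt n\,\E[f(x)x]$.

\begin{definition}[Tree moments]
Let $T$ be a tree on the vertex set $[k]$. Place the tensor
$\hat f_{\deg(i)}$ at each vertex $i$ and contract one pair of indices
along each edge. The resulting number is $t_T(f)$.
\end{definition}

Tree moments are unchanged by rotations. The first three are $\E f$,
$|\hat f_1|^2=n\,\E[f(x)f(y)\ip xy]$, and
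$\hat f_2(\hat f_1,\hat f_1)$. Put $K=\lceil\ln n\rceil$ and
$v(f)=\E f\,(1-\E f)$.

\begin{definition}[Similarity]
Functions $f,g:\Sph\to[0,1]$ are {\em $m$-similar} if every tree $T$
with $k\le K$ vertices satisfies
\[
|t_T(f)-t_T(g)|^2\le n^{k-1}\left(\frac{v(f)+v(g)+1/m}{m}\right)^k .
\]
\end{definition}

This condition becomes stronger as $m$ grows.

\myparagraph{Conventions.}
We put $\ell=\lceil\ln(un)\rceil$. The letter $C$ denotes an absolute
constant, and $\Lambda$ denotes $\ell^{c}$ for an absolute constant $c$.
Both may increase from one occurrence to the next. Distances between
distributions are in total variation. We write $|\cdot|$ for the
Euclidean norm of a vector or tensor and $\|\cdot\|_p$ for the $L_p$
norm under a probability measure. For a homogeneous harmonic polynomial
$h$ of degree $d$ we use the standard facts
\begin{equation}
\label{eq:harm}
\|h\|_p\le p^{d/2}\|h\|_2\quad(p\ge2),\qquad
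\E|\nabla h|^2=d(n+2d-2)\|h\|_2^2,
\end{equation}
the first of which is hypercontractivity~\cite{Bec92}. Also, for
$d\le K$,
\begin{equation}
\label{eq:parseval}
|\hat f_d|^2=d!\prod_{j=0}^{d-1}\Big(1+\frac{2j}n\Big)\|f_d\|_2^2
\le 2\,d!\,\|f_d\|_2^2 .
\end{equation}

\section{Simulating Active Testers}
\label{sec:sim}

\begin{theorem}
\label{thm:main}
There is an absolute constant $C_*$ such that the following holds
whenever $q\le n/\ell^{C_*}$. For every $(u,q)$-algorithm there is a
passive algorithm with at most $q\,\ell^{C_*}$ examples whose output, on
every $f:\Sph\to[0,1]$, is within distance $\frac1{50}$ of the rotated
view of the first algorithm on $f$.

In particular, if an invariant property has an $\eps$-tester with pool
size $u$ and $q$ labels, then it has a passive $\eps$-tester with
$O(q\,\ell^{C_*})$ examples.
\end{theorem}

The proof has two parts. The first, which occupies
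Section~\ref{sec:indist}, says that active algorithms see only tree
moments.

\begin{theorem}
\label{thm:indist}
There is an absolute constant $C_0$ with the following property. If
$m=q\,\ell^{C_0}\le n$ and $f,g:\Sph\to[0,1]$ are $m$-similar, then the
rotated views of any $(u,q)$-algorithm on $f$ and on $g$ are within
distance $\frac1{100}$.
\end{theorem}

The second says that passive algorithms can estimate tree moments. We
say that $g$ {\em fits} a list of numbers $(\tilde t_T)$ at scale $m$ if
every tree $T$ with $k\le K$ vertices satisfies
\[
|t_T(g)-\tilde t_T|^2<\frac{n^{k-1}}4\left(\frac{v(g)+1/m}m\right)^k.
\]
By the triangle inequality, two functions that fit the same list are
$m$-similar. Let $\Phi_d(x)$ be the tensor-valued kernel of the linear
map $f\mapsto\hat f_d$, so that $\hat f_d=\E[f(x)\Phi_d(x)]$.

\begin{quote}
{\sc Tree Estimator}( $f$, $m$ )\\
Parameter: $M=mK^{C_1}$, for a large absolute constant $C_1$.
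\begin{enumerate}
\setlength{\itemsep}{1pt}
\item For $i\le K$ and $j\le M$, draw labeled examples
$(x_{ij},y_{ij})$ and $(x'_{ij},y'_{ij})$.
\item For the one-vertex tree, output $\frac1M\sum_j y_{1j}$.
\item For each tree $T$ on $[k]$, $2\le k\le K$, place the tensor
$\frac1M\sum_j(y_{ij}-y'_{ij})\Phi_{\deg(i)}(x_{ij})$ at vertex $i$ and
output the contraction $\tilde t_T$.
\end{enumerate}
\end{quote}

\begin{lemma}
\label{lem:est}
If $M\le n$, then with probability at least $0.99$ the function $f$ fits
the output of the {\sc Tree Estimator} at scale $m$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C_*=C_0+C_1+2$ and run the {\sc Tree Estimator} with
$m=q\,\ell^{C_0}$. Fix a countable $L_2$-dense set of functions
$\Sph\to[0,1]$, and let $g$ be its first member that fits the output.
Fitting is an open condition, so $g$ exists whenever $f$ fits. Now
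generate a fresh pool and a random rotation $R$, and run the given
algorithm on $g\circ R$. This needs no more labels of $f$. With
probability at least $0.99$ the functions $f$ and $g$ are $m$-similar,
and Theorem~\ref{thm:indist} gives the first claim.

Rotations preserve membership in an invariant property and distance from
it. The simulated tester is therefore correct with probability at least
$\frac23-\frac1{50}$, and a majority of $O(1)$ repetitions is correct
with probability at least $\frac23$.
\end{proof}

\section{Indistinguishability of Similar Functions}
\label{sec:indist}

We now prove Theorem~\ref{thm:indist}. Put $L=\ell^{C_0}$ and
$\alpha=\ell^{-4}$. The exponents hidden in $\Lambda$ never depend on
$C_0$, which is chosen last. Thus $L$, and with it $n/q\ge L$, may be
assumed to exceed any power of $\ell$ that arises. These assumptions
remain in force in Appendices~\ref{app:smooth} and~\ref{app:cancel}.

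\subsection{Fields on the Pool}

For a set $S$ of pool points, write its Gram matrix as $I+A_S$. With
probability at least $1-1/n$,
\begin{equation}
\label{eq:pool}
\|A_S\|_{\mathrm{op}}\le C\sqrt{|S|\,\ell/n}
\qquad\text{for all $S$ with }|S|\le q+K.
\end{equation}
Indeed, the singular values of an $n\times s$ standard Gaussian matrix
lie within $\sqrt s+t$ of $\sqrt n$, except with probability
$2e^{-t^2/2}$~\cite[Cor.~5.35]{Ver12}. Take $t=3\sqrt{s\ell}$, use a
union bound over the at most $u^s$ sets of each size $s$, and normalize
the columns.

Fix a pool satisfying~\eqref{eq:pool} and fix the algorithm's coins. The
algorithm is now a decision tree that queries $q$ distinct points on
each path.

\begin{definition}
A {\em field} assigns to each set $S$ of at most $q+K$ pool points a
joint law of random variables $(\omega_x)_{x\in S}$, consistently under
taking marginals. A {\em model} is a field together with a function $p$
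taking values in $[0,1]$. To answer a query $x$, the model draws
$\omega_x$ conditionally on the values drawn so far and returns a bit
$y_x$ with mean $p_x=p(\omega_x)$. The {\em distance} between two models
is the distance between their distributions on leaves.
\end{definition}

A field need not extend to a joint law on the whole pool. The
probability of a leaf with query set $X$ is
\begin{equation}
\label{eq:leaf}
\E\prod_{x\in X}\pi_x,\qquad\text{where }\pi_x=y_xp_x+(1-y_x)(1-p_x),
\end{equation}
and the expectation is over the law assigned to $X$. The joint law of
the leaf and of $(\omega_x)_{x\in X}$ is given by the same integrand.
Consistency therefore implies the following {\em presampling principle}:
we may draw the values on any fixed set $J$ of at most $K$ points before
the run begins, without changing this joint law. In particular, for
$h\ge0$,
\begin{equation}
\label{eq:presample}
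\E\big[\one[\text{all of $J$ is queried}]\,h(\omega_J)\big]\le\E\,h(\omega_J).
\end{equation}

\begin{lemma}
\label{lem:perturb}
Let $p,p'$ define models on the same field. Suppose that for each $x$,
with probability at least $1-\gamma$, we have $\mu/2\le p_x\le4/5$ and
$|p_x-p'_x|\le\delta\mu$. Then the models are within distance
$u\gamma+C\delta\sqrt{\mu q}$.
\end{lemma}
\begin{proof}
Let $p''=p'$ where the two conditions hold, and $p''=p$ elsewhere.
By~\eqref{eq:presample}, the models $p'$ and $p''$ are within distance
$u\gamma$. Each query adds at most
$(p''_x-p_x)^2/(p_x(1-p_x))\le10\delta^2\mu$ to the relative entropy
between the runs under $p''$ and $p$, field values included. Apply
Pinsker's inequality.
\end{proof}

By~\eqref{eq:pool}, both matrices $I\pm A_S/\alpha^2$ are positive
definite, and their off-diagonal entries have absolute value at most
$\ell^9/\sqrt n$. The {\em positive field} assigns to $S$ a uniformly
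random rotation $(z_x)_{x\in S}$ of unit vectors with Gram matrix
$I+A_S/\alpha^2$. The {\em negative field} uses $I-A_S/\alpha^2$.

\subsection{Smoothing and Cancellation}

Fix a smooth $1$-Lipschitz function $\chi:\R\to[-\frac1{10},\frac1{10}]$
that is the identity on $[-\frac1{20},\frac1{20}]$. For $f$ with mean
$\mu\ge1/n$, define
\[
P_f=\frac1\mu\sum_{d=1}^{\ell}\alpha^df_d,\qquad b_f=\chi(P_f).
\]
The first lemma replaces the arbitrary function $f$ by the small smooth
function $b_f$.

\begin{lemma}[Smoothing]
\label{lem:smooth}
Let $f$ have mean $\mu\in[1/n,3/5]$. The distribution of the leaf on
input $f\circ R$, for uniformly random $R$, is within distance
$\Lambda L^{-1/3}$ of the model $\mu(1+b_f(z_x))$ on the positive field.
\end{lemma}
\begin{proof}[Proof outline]
The rotated query points can be written as
$\alpha z_x+\sqrt{1-\alpha^2}\,w_x$, where the $w_x$ are orthonormal. An
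observer who gets one bit per vector cannot tell $q\ll n$ orthonormal
vectors from independent ones. Independent vectors can be averaged out,
which damps the degree-$d$ part of $f$ by about $\alpha^d$. The full
proof is in Appendix~\ref{app:smooth}.
\end{proof}

The second lemma shows where trees come from. We write $\kappa$ for the
joint cumulant.

\begin{lemma}[Cumulants]
\label{lem:cum}
Let $f$ have mean $\mu\ge1/n$, and let $2\le k\le K$. Let
$z_1,\ldots,z_k$ be a uniformly random rotation of unit vectors with
Gram matrix $I+A$, where $|A_{ij}|\le\ell^9/\sqrt n$. Then
$|\E b_f|\le1/\sqrt n$, and
\[
\Big|\kappa\big(b_f(z_1),\ldots,b_f(z_k)\big)
-\sum_{T}\frac{t_T(f)}{\mu^k}\prod_{ij\in T}(\alpha^2A_{ij})\Big|
\le\Big(\frac{\Lambda}{\sqrt n}\Big)^k,
\]
where the sum is over all trees on $[k]$.
\end{lemma}

The third lemma says that a perturbation with small cumulants cannot be
detected, even against a background that is far from random noise.

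\begin{lemma}[Cancellation]
\label{lem:cancel}
Let $f,g$ have means at least $1/n$, and let $0<\mu\le3/5$. Put
$N_x=b_f(z_x)-b_g(z^-_x)$, where $z$ and $z^-$ are independent positive
and negative fields. Let $B_x\in[-\frac1{10},\frac1{10}]$ be a function
of the value at $x$ of a third independent field. Suppose that
$|\kappa(N_x:x\in S)|\le\theta^{|S|}$ for every set $S$ of between $1$
and $K$ pool points. Then the models $\mu(1+B_x)$ and $\mu(1+B_x+N_x)$
are within distance
\[
\frac1n+\sum_{k=1}^{K}\big(\Lambda\theta\sqrt{1+\mu q}\big)^k .
\]
\end{lemma}

Lemmas~\ref{lem:cum} and~\ref{lem:cancel} are proved in
Appendix~\ref{app:cancel}.

\subsection{Proof of Theorem~\ref{thm:indist}}

Let $\mu=\E f$, $\mu'=\E g$, and $\eta=|\mu-\mu'|$. Complementing both
functions preserves similarity, so assume $\mu\le\frac12$. The
one-vertex tree gives $\eta^2\le(2\mu+\eta+1/m)/m$, and hence
$\eta\le\sqrt{2\mu/m}+2/m$.

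If $\mu m\le\sqrt L$, then $q\mu$ and $q\mu'$ are $O(L^{-1/2})$. A union
bound along the all-zero path shows that on either input the algorithm
follows that path with probability $1-O(L^{-1/2})$, and we are done. So
assume $\mu m>\sqrt L$. Then
\begin{equation}
\label{eq:means}
\frac\eta\mu\le\frac{2}{\sqrt{\mu m}}\le 2L^{-1/4},\qquad
v(f)+v(g)+\frac1m\le3\mu,\qquad \mu,\mu'\in[1/n,3/5].
\end{equation}
Let $z,z'$ be positive fields and $z^-$ a negative field, all
independent. Consider the models
\begin{align*}
p^{(1)}_x&=\mu\big(1+b_f(z_x)\big),\\
p^{(2)}_x&=\mu\big(1+b_f(z_x)-b_g(z^-_x)+b_g(z'_x)\big),\\
p^{(3)}_x&=\mu\big(1+b_g(z'_x)\big).
\end{align*}
By Lemma~\ref{lem:smooth}, the first is within $\Lambda L^{-1/3}$ of the
run on $f\circ R$. The third is within $\Lambda L^{-1/3}$ of the run on
$g\circ R$, since by Lemma~\ref{lem:perturb} changing its prefactor to
$\mu'$ costs only $C(\eta/\mu)\sqrt{\mu q}\le CL^{-1/2}$.

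To compare the second and third models, take $N_x=b_f(z_x)-b_g(z^-_x)$
and $B_x=b_g(z'_x)$. Let $S$ have size $k$, with $2\le k\le K$.
Cumulants of independent random vectors add. In the cumulant of
$-b_g(z^-)$, each tree term of Lemma~\ref{lem:cum} acquires a sign
$(-1)^k$ from its vertices and a sign $(-1)^{k-1}$ from its edges. Hence
\begin{equation}
\label{eq:diff}
|\kappa(N_x:x\in S)|\le
\sum_T\left|\frac{t_T(f)}{\mu^k}-\frac{t_T(g)}{\mu'^k}\right|
\Big(C\sqrt{\ell/n}\Big)^{k-1}+\Big(\frac\Lambda{\sqrt n}\Big)^k .
\end{equation}
By~\eqref{eq:parseval} and Lemma~\ref{lem:level},
$|\hat g_d|\le\Lambda^d\mu'$ for $1\le d\le K$, so
$|t_T(g)|\le(\Lambda\mu')^k$. Similarity and~\eqref{eq:means} now give
\[
\left|\frac{t_T(f)}{\mu^k}-\frac{t_T(g)}{\mu'^k}\right|
\le n^{(k-1)/2}\Big(\frac3{\mu m}\Big)^{k/2}+\frac{\Lambda^k}{\sqrt{\mu m}}
\le n^{(k-1)/2}\Big(\frac{\Lambda}{\sqrt{\mu m}}\Big)^k,
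\]
where the last step uses $\mu m\le n$. There are at most $\ell^k$ trees,
so~\eqref{eq:diff} is at most $\theta^k$ for
$\theta=\Lambda/\sqrt{\mu m}$. The same bound holds for $k=1$. Since
$(1+\mu q)/(\mu m)\le2L^{-1/2}$, Lemma~\ref{lem:cancel} shows that
$p^{(2)}$ and $p^{(3)}$ are within $\Lambda L^{-1/4}$.

To compare the first and second models, take $N_x=b_g(z'_x)-b_g(z^-_x)$
and $B_x=b_f(z_x)$. Now the tree terms cancel exactly, and the same
bound follows. Adding the four distances and the probability
that~\eqref{eq:pool} fails gives $\Lambda L^{-1/4}$. This is at most
$\frac1{100}$ when $C_0$ is large enough.\qed

\section{The Testing Dimension of Invariant Properties}
\label{sec:dim}

Assume that $\calP$ is nonempty and that some boolean function is
$\eps$-far from it.

\begin{definition}
The {\em tree dimension} $\dtree(\calP,\eps)$ is the largest integer
$m\le n$ such that some $f\in\calP$ is $m$-similar to a boolean function
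that is $\eps$-far from $\calP$. If there is no such $m$, it is $1$.
\end{definition}

Let $Q^a$ be the least number of labels used by an $\eps$-tester for
$\calP$ with pool size $u\ge n$. Let $Q^p$ be the least number used by a
passive one.

\begin{theorem}
\label{thm:dim}
For every invariant property $\calP$ and every $\eps>0$,
\[
\frac{\dtree(\calP,\eps)}{\polylog(un)}\le\min\{Q^a,n\}\le\min\{Q^p,n\}
\le\dtree(\calP,\eps)\cdot\polylog(n).
\]
\end{theorem}
\begin{proof}
If $q\,\ell^{C_0}\le\dtree$, then Theorem~\ref{thm:indist} gives a
member of $\calP$ and an $\eps$-far function with nearly equal rotated
views, so $q$ labels do not suffice. The middle inequality is immediate.
For the last one, put $m=\dtree+1$. If $mK^{C_1}>n$ there is nothing to
prove. Otherwise run the {\sc Tree Estimator}, and accept if and only if
some member of $\calP$ fits its output. When the input fits, this
accepts members of $\calP$. It rejects $\eps$-far inputs, because none
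of them is $m$-similar to a member of $\calP$.
\end{proof}

\subsection{Application: Learnable classes}

Call $\calP$ {\em learnable} if it has a finite $\delta$-cover in $L_1$
for every $\delta>0$. The covers may be arbitrarily large. Every class
of finite VC dimension is learnable in this sense.

\begin{theorem}
\label{thm:structure}
There is an absolute constant $c$ such that the following holds. Let
$\calP$ be learnable and invariant, with an $\eps$-tester that uses a
pool of size $u$ and $q$ labels. Let $f\in\calP$ and $k\ge1$.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}
\item If $q\le n^{k/(k+1)}/\ell^c$, then $f$ is $\eps$-close to a
function of at most $4^k$ linear forms. For $k=1$, it is $\eps$-close to
a constant.
\item If $q\le n^{2/3}/\ell^c$, then $f$ is $4\eps$-close to an LTF.
\item If $q\le n/\ell^c$, then $f$ is $\eps$-close to a function of the
projection onto the subspace fixed by all orthogonal symmetries of $f$.
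\end{enumerate}
\end{theorem}

The proof compares $f$ with noisy functions that have the same tree
moments. Define the {\em impurity} of $g:\Sph\to[0,1]$ as
$\imp(g)=\E\min\{g,1-g\}$.

\begin{lemma}
\label{lem:round}
If $\calP$ is learnable and $\imp(g)>\eps$, then every $\eps$-tester for
$\calP$ rejects $g$ with probability at least $\frac23$.
\end{lemma}
\begin{proof}
Split the sphere into $r$ cells of equal measure. Draw an independent
uniform $\xi_j\in[0,1]$ for each cell, and let $g'(x)=\one[\xi_j<g(x)]$
on cell $j$. The distance from $g'$ to a fixed boolean function has mean
at least $\imp(g)$ and variance at most $1/r$. Using a fine finite cover
of $\calP$, we see that $g'$ is $\eps$-far from $\calP$ with probability
tending to $1$ as $r\to\infty$. The labels under $g'$ and $g$ have the
same law unless two pool points share a cell, and the probability of
that tends to $0$.
\end{proof}

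\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By~\eqref{eq:parseval}, a tree with $j$ vertices, $2\le j\le K$, has
$t_T(g)^2\le(\Lambda v(g))^j$. So if $g$ agrees with $f$ on all trees
with at most $k$ vertices, then $f$ and $g$ are $m$-similar for
$m=n^{k/(k+1)}/\Lambda$. Under the hypothesis of (i),
Theorem~\ref{thm:indist} and Lemma~\ref{lem:round} imply that
{\em every such $g$ has $\imp(g)\le\eps$}. Under the hypothesis of
(iii), the same holds for every $g$ that agrees with $f$ on all trees.

For a rooted tree $\tau$ whose root has subtrees $\tau_1,\ldots,\tau_d$
(possibly $d=0$), define the vector
\[
w_\tau=\hat f_{d+1}(w_{\tau_1},\ldots,w_{\tau_d},\,\cdot\,).
\]
The moment of the underlying unrooted tree is
$\hat f_d(w_{\tau_1},\ldots,w_{\tau_d})$. Let $V$ be a subspace
containing $w_\tau$ for all $\tau$ with fewer than $k$ vertices. Let $g$
be the average of $f$ over the orthogonal maps that fix $V$ pointwise.
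Its tensors are the corresponding averages of those of $f$. By induction
on $\tau$, it has the same vectors $w_\tau$ for these $\tau$, and hence
the same moments for trees with at most $k$ vertices. Moreover, $g$ is
the conditional expectation of $f$ given the projection onto $V$. So $f$
is at distance $\imp(g)$ from $\one[g>\frac12]$, which depends only on
that projection.

For (i), take $V$ to be the span of these vectors. There are at most
$4^k$ of them, and none when $k=1$. For (iii), note that every symmetry
of $f$ fixes every $w_\tau$.

For (ii), assume $\mu=\E f\le\frac12$. Let $h$ be the LTF with mean
$\mu$ and normal direction $\hat f_1$ (any direction if $\hat f_1=0$).
Among functions of mean $\mu$, it has the largest correlation with the
linear form in that direction. So for some $\beta\in[0,1]$ the function
$g=(1-\beta)h+\beta\mu$ has the same degree-$0$ and degree-$1$ parts as
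$f$. The same is true of $(f+g)/2$, so both have impurity at most
$\eps$. Since $\imp((f+g)/2)=\frac12\|f-g\|_1$ and
$\imp(g)\ge\beta\mu(1-\mu)=\frac12\|g-h\|_1$, we get
$\|f-h\|_1\le4\eps$.
\end{proof}

\subsection{Application: LTFs and their intersections}

\begin{corollary}
\label{cor:ltf}
For a small absolute constant $\eps$, active testing requires
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}
\item $\tilde\Omega(\sqrt n)$ labels for LTFs, and
\item $\tilde\Omega(n)$ labels for intersections of two LTFs, and for
every learnable invariant class containing them.
\end{enumerate}
Actively distinguishing distance at most $0.25$ from distance at least
$0.49$ to the class of LTFs also requires $\tilde\Omega(n)$ labels.
\end{corollary}
\begin{proof}
A balanced LTF is far from the constants, which gives (i). For (ii), the
symmetries of $\one[x_1\ge0,\,x_2\ge0]$ fix only the line through
$e_1+e_2$. This function is $\one[s\ge|t|]$ with
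$s,t=\sqrt{n/2}\,(x_1\pm x_2)$. The pair $(s,t)$ tends in total
variation to a pair of independent Gaussians, so the function is at
distance $\Omega(1)$ from all functions of $s$. Apply
Theorem~\ref{thm:structure}(iii).

For the last claim, choose $\tau$ so that $f=\one[|x_1|\ge\tau]$ has
mean $\frac12$. It is $\frac14$-close to an LTF. Every tree with an edge
has a leaf, and $\hat f_1=0$, so $f$ has the same tree moments as the
constant $\frac12$. Apply Theorem~\ref{thm:indist} and
Lemma~\ref{lem:round}.
\end{proof}

\subsection{Application: The Gaussian distribution}
\label{sec:gauss}

In Gaussian space the norm $|x|$ is an invariant one-dimensional
coordinate. Unions of intervals in that coordinate separate active from
passive testing~\cite{BBBY12}, so some restriction is needed. Call a
function {\em homogeneous} if it depends only on $x/|x|$.

\begin{corollary}
The testing conclusion of Theorem~\ref{thm:main} holds under the
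standard Gaussian distribution for every invariant property whose
members are homogeneous. The input need not be homogeneous.
\end{corollary}
\begin{proof}
Let $g$ be $\eps$-far from the property, and let $\bar g(\theta)$ be its
conditional mean given $x/|x|=\theta$. Let $U(x)\in[0,1]$ be the
quantile of $|x|$. For an integer $r$ and independent uniform shifts
$\xi_j$, define
\[
g'(x)=\one\big[(rU(x)+\xi_{\lfloor rU(x)\rfloor})\bmod 1<\bar g(x/|x|)\big].
\]
This function has the same conditional means as $g$, and hence the same
distance to each homogeneous function. So the tester rejects it. Letting
$r\to\infty$, the tester rejects independent labels with means
$\bar g(x/|x|)$ with probability at least $\frac23$. Regard the tester
as an algorithm on the sphere that generates the norms with its own
coins. Its passive simulation can be run on the directions of Gaussian
examples, whose labels have means $\bar g$.
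\end{proof}

The lower bounds of Corollary~\ref{cor:ltf} also hold under the Gaussian
distribution. Extend the functions in their proofs homogeneously, and
again regard the norms as coins.

\section{Testing with a Linear Number of Labels}
\label{sec:sharp}

The restriction on $q$ in Theorem~\ref{thm:main} is necessary. We hide
an instance of the cluster assumption of~\cite{BBBY12} along an unknown
direction.

\begin{theorem}
\label{thm:sharp}
For every constant $a\ge1$ there is a learnable invariant property that
has an active $\frac1{20}$-tester with $\tilde O(n)$ labels, while every
passive $\frac1{20}$-tester needs $\Omega(n^a)$ examples.
\end{theorem}
\begin{proof}
Let $r=\lceil n^{2a}\rceil$. For a unit vector $w$, put
$t=\sqrt n\ip wx$, and cut the cap $\{t\ge1\}$ into $r$ parallel bands
of equal measure. Let $\calP_w$ consist of the functions that are $0$ on
$\{t<0\}$, are $1$ on $\{0\le t<1\}$, and are constant on each band. We
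call these $r+2$ regions cells. The property is
$\calP=\bigcup_w\calP_w$, which is compact in $L_1$.

For the lower bound, fix $w$ and label the bands at random. With
$o(\sqrt r)$ examples, with high probability no band is hit twice. The
labels then look like those of the function with value $\frac12$ on the
cap. Its impurity exceeds $0.07$, so Lemma~\ref{lem:round} applies.

The active tester first looks for $w$. If $f\in\calP_w$, then
$\hat f_1=\gamma w$ with $\gamma\ge\E[t\,\one[0\le t<1]]\ge0.1$. Average
$\sqrt nf(x)x$ over $n\log^3n$ examples and normalize. With probability
$1-o(1)$, the result $w_0$ has $|w_0-w|\le1/\log n$. Then with
probability $1-o(1)$, every point of a fresh polynomial-size pool has
$\sqrt n|\ip{w-w_0}x|<\frac12$. If $\sqrt n|\ip{w_0}x|\ge\frac12$, we
know the sign of $t$. Otherwise $|t|<1$, and the label of $x$ reveals
that sign. We can thus answer pool queries to $\one[t\ge0]$. The active
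learner of Balcan and Long~\cite{BL13} finds $w'$ within angle $r^{-2}$
of $w$, with probability $0.99$, from $O(n\log r)$ such queries and a
polynomial-size pool. If it exceeds either budget, we take $w'$
arbitrarily.

Now repeat the following $O(1)$ times. Draw $x$, and draw $x'$ from the
same $w'$-cell. Reject if their labels differ, or if $x$ is outside the
cap and has the wrong label. An input $\eps$-far from $\calP$ is
$\eps$-far from $\calP_{w'}$, so each round rejects it with probability
at least $\eps$. If $f\in\calP_w$ and the first phase succeeds, the cells
of $w$ and $w'$ differ on measure $O(1/r)$, and each round rejects with
probability $o(1)$.
\end{proof}

\section{Conclusions}

For invariant problems on the sphere and fewer than $n/\polylog(n)$
labels, a polynomial-size pool and adaptive queries together save at
most a polylogarithmic factor. Tree moments determine the label
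complexity in both models. We have not optimized the exponent of the
logarithm, and its true value is open. Our simulation controls the
number of labels, but not the time needed to find a function with given
tree moments. It would also be interesting to describe active testing
beyond $n$ labels. A natural guess is that the pool helps only through a
subspace that the tester can afford to learn.

\appendix

\section{Proofs for Estimating Tree Moments}
\label{app:est}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
In this proof $\Lambda$ denotes an absolute power of $K$, independent of
$C_1$. Put $\nu=v(f)+1/m$. Complementing the labels does not change the
size of any estimation error, so assume $\mu=\E f\le\frac12$. Since
$m\le n$,
\[
\|f\|_{K/(K-1)}\le\mu^{1-1/K}\le e(\mu+1/n)\le2e\nu .
\]
Let $1\le d\le K$, and let $\Theta$ be a unit tensor of order $d$. The
function $h=\ip\Theta{\Phi_d}$ is a harmonic of degree $d$, and
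$\|h\|_2^2\le2\,d!$ by~\eqref{eq:parseval}. H\"older's inequality
and~\eqref{eq:harm} give
\[
|\E[fh]|\le2e\nu\|h\|_K\le\Lambda^d\nu,\qquad
\E[(y-y')^2h(x)^2]\le\E[(f+\mu)h^2]\le\Lambda^d\nu .
\]
Thus $|\hat f_d|\le\Lambda^d\nu$. Also $\E\Phi_d=0$, so the tensor
placed at a vertex $i$ of degree $d$ is $\hat f_d+\mathcal E_i$, where
the errors $\mathcal E_i$ are independent and centered, with covariance
at most $(\Lambda^d\nu/M)I$.

Fix a tree on $[k]$ with $k\ge2$. By multilinearity,
\[
\tilde t_T-t_T(f)=\sum_{\emptyset\ne J\subseteq[k]}
\Big\langle\bigotimes_{i\in J}\mathcal E_i,\ \Psi_J\Big\rangle,
\]
and the summands are orthogonal. Here $\Psi_J$ consists of an identity
matrix for each edge inside $J$, together with the contraction of the
tensors outside $J$. There are at most $|J|-1$ edges inside $J$. By
Cauchy--Schwarz,
$|\Psi_J|^2\le n^{|J|-1}\prod_{i\notin J}|\hat f_{\deg(i)}|^2$. The
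degrees sum to less than $2k$, and $\nu^2\le2n\nu/M$. Therefore
\[
\E|\tilde t_T-t_T(f)|^2
\le\Lambda^k\max_{1\le j\le k}n^{j-1}\Big(\frac\nu M\Big)^j\nu^{2(k-j)}
\le n^{k-1}\Big(\frac{\Lambda\nu}M\Big)^k .
\]
This also holds for $k=1$. By Chebyshev's inequality and a union bound
over the at most $K^k$ trees of each size, $f$ fails to fit with
probability at most $\sum_k(\Lambda m/M)^k$. This is at most $0.01$ when
$C_1$ is large enough.
\end{proof}

\section{Proofs for Smoothing}
\label{app:smooth}

\subsection{Orthonormal versus Independent Vectors}

\begin{lemma}
\label{lem:frame}
For $s=1,\ldots,q$, an observer chooses $f^{(s)}:\Sph\to[0,1]$ as a
function of $y_1,\ldots,y_{s-1}$, and receives a bit $y_s$ with mean
$f^{(s)}(w_s)$. The laws of $(y_1,\ldots,y_q)$ when $w_1,\ldots,w_q$ is
a uniformly random orthonormal frame, and when these are independent
uniform unit vectors, are within distance $C(q/n)^{1/3}$.
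\end{lemma}
\begin{proof}
For a uniformly random orthonormal basis $w_1,\ldots,w_n$ and
nonnegative functions $\psi_i$, the Brascamp--Lieb inequality
of~\cite[Section~3.2]{BCLM11} states that
\[
\E\prod_{i=1}^n\psi_i(w_i)\le\prod_{i=1}^n\|\psi_i\|_2 .
\]
On real functions of mean zero, define the symmetric multilinear form
$\calM_k(a_1,\ldots,a_k)=\E\prod_{i\le k}a_i(w_i)$. If $\|a\|_2=1$ and
$\xi\in\mathbb C$, the inequality gives
\[
\Big|\sum_{k}\binom nk\xi^k\calM_k(a,\ldots,a)\Big|
=\Big|\E\prod_{i=1}^n(1+\xi a(w_i))\Big|\le(1+|\xi|^2)^{n/2}.
\]
Cauchy's estimate at $|\xi|^2=k/n$, with $\binom nk\ge(n/k)^k$, yields
$|\calM_k(a,\ldots,a)|\le(ek/n)^{k/2}$. Polarization loses at most a
factor $k^k/k!\le e^k$. Hence
\begin{equation}
\label{eq:form}
|\calM_k(a_1,\ldots,a_k)|\le(e^3k/n)^{k/2}\prod_i\|a_i\|_2 .
\end{equation}

Fix a transcript that has positive probability in the independent case.
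Let $\pi_s$ be $f^{(s)}$ or $1-f^{(s)}$ according to $y_s$, and put
$a_s=\pi_s/\E\pi_s-1$. The ratio of its probabilities in the two cases
is
\[
\E\prod_{s\le q}(1+a_s(w_s))=1+\sum_{k=1}^q\calM_k(e_k),
\]
where $e_k$ is the $k$th elementary symmetric polynomial of
$a_1,\ldots,a_q$ in the symmetric tensor algebra of the mean-zero
functions. Give each degree of this algebra the projective norm: the
infimum of $\sum_j\prod_i\|b_{ji}\|_2$ over representations
$\sum_jb_{j1}\cdots b_{jk}$. This norm is submultiplicative,
and~\eqref{eq:form} bounds $\calM_k$ with respect to it.

Suppose that $\|\sum_sa_s\|_2\le V$ and $\sum_s\|a_s\|_2^2\le V^2$. As
formal power series in $\xi$,
\[
\sum_k\xi^ke_k=e^{\xi\sum_sa_s}\prod_s(1+\xi a_s)e^{-\xi a_s}.
\]
Replace each coefficient of $(1+\xi a_s)e^{-\xi a_s}$ by its norm, and
put $t=\xi\|a_s\|_2$ with $\xi>0$. The result is at most
$1+\sum_{j\ge2}(j-1)t^j/j!\le e^{2t^2}$. So
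$\xi^k\|e_k\|\le\exp(\xi V+2\xi^2V^2)$. Taking $\xi=\sqrt k/V$ gives
$\|e_k\|\le(e^3V/\sqrt k)^k$. The ratio therefore differs from $1$ by at
most $\sum_{k\ge1}(CV/\sqrt n)^k$.

In the independent case, the $a_s$ form an $L_2$-valued martingale
difference sequence. The conditional expectation of $\|a_s\|_2^2$ is
$\mathrm{Var}(f^{(s)})/v(f^{(s)})\le1$, or $0$ if $v(f^{(s)})=0$. The
two conditions involving $V$ thus hold with probability at least
$1-2q/V^2$. Take $V=q^{1/3}n^{1/6}$.
\end{proof}

\subsection{Averaging over Subspheres}

For $0\le\sigma<1$, let $\calR_\sigma\psi(z)$ be the mean of
$\psi(\sigma z+\sqrt{1-\sigma^2}\,w)$ over unit vectors $w\perp z$.

\begin{lemma}
\label{lem:level}
Let $\psi$ be a function on the unit sphere of $\R^{n'}$, where
$n/2\le n'\le n$, with $0\le\psi\le n$ and $\E\psi\le2$. Then
$\|\psi_d\|_p\le6(p\ell)^{d/2}$ for all $p\ge2$. For
$\sigma\in\{0,\alpha\}$, outside a set of measure $e^{-9\ell}$,
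\[
\Big|\calR_\sigma\psi-\E\psi-\sum_{d=1}^\ell\sigma^d\psi_d\Big|\le\Lambda/n .
\]
\end{lemma}
\begin{proof}
We have $\|\psi\|_{\ell/(\ell-1)}\le2n^{1/\ell}\le6$. So
$\|\psi_d\|_2^2=\E[\psi\psi_d]\le6\|\psi_d\|_\ell\le6\ell^{d/2}\|\psi_d\|_2$,
and~\eqref{eq:harm} gives the first claim.

By the Funk--Hecke formula, $\calR_\sigma$ multiplies harmonics of
degree $d$ by a scalar $\lambda_d$. Evaluating on $(x_1+ix_2)^d$ at
$e_1$ shows that $\lambda_d=\E(\sigma+i\sqrt{1-\sigma^2}\,Y)^d$, where
$Y$ is a coordinate of a uniform unit vector in $\R^{n'-1}$. Here
$\E Y=0$ and $\|Y\|_\ell\le2\sqrt{\ell/n}\le\alpha$. For $d\le\ell$, the
binomial theorem gives
$|\lambda_d-\sigma^d|\le2^d\alpha^{d-2}\cdot4\ell/n$. The error from
these degrees therefore has $L_\ell$ norm at most $\Lambda/n$. For
$d>\ell$, the number being raised to the power $d$ has modulus at most
$\min\{1,\alpha+|Y|\}$, so $|\lambda_d|\le(2\alpha)^\ell$. The error
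from these degrees has $L_2$ norm at most
$n(2\alpha)^\ell\le e^{-20\ell}$. Apply Markov's inequality to both.
\end{proof}

Call a smooth function $b$ on $\Sph$ {\em regular} if
$\|b\|_{\ell^5}\le1$ and its spherical gradient satisfies
$\|\nabla b\|_{\ell^5}\le\sqrt n$. Let $f$ have mean $\mu\ge1/n$.
Lemma~\ref{lem:level}, applied to $f/\mu$, gives
\begin{equation}
\label{eq:small}
\sum_{d=1}^\ell2^d\|(P_f)_d\|_{\ell^5}\le C/\ell,
\qquad\text{and hence}\qquad
\Pr[b_f\ne P_f]\le e^{-\ell^5}.
\end{equation}
The partial derivatives of a harmonic polynomial are harmonic.
So~\eqref{eq:harm} and Minkowski's inequality give
$\|\nabla P_f\|_{\ell^5}\le C\sum_{d\ge1}\sqrt{dn}\,(2/\ell)^d\le\sqrt n$.
Thus $P_f$ and $b_f$ are both regular.

\subsection{Proof of Lemma~\ref{lem:smooth}}

Choose a uniformly random subspace $E$ of dimension $q+K$, and realize
the positive field by random rotations within $E$. Let $w_1,\ldots,w_q$
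be a uniformly random orthonormal frame in $E^\perp$. Answer the $s$th
query $x_s$ with a bit of mean
\[
f\big(\alpha z_{x_s}+\sqrt{1-\alpha^2}\,w_s\big).
\]
For a fixed leaf with query set $X$, these $q$ arguments have a
rotation-invariant law and Gram matrix $I+A_X$. So each leaf has exactly
the same probability as on input $f\circ R$.

Condition on $E$ and on the random seed used to draw the field values.
The function applied to $w_s$ is then determined by the earlier labels.
By Lemma~\ref{lem:frame} in $E^\perp$, we may make the $w_s$ independent
at a cost of $CL^{-1/3}$. The result is a model with field values
$(E,z_x)$ and label probabilities
\[
p'(E,z)=\E_w f\big(\alpha z+\sqrt{1-\alpha^2}\,w\big),
\]
where $w$ is a uniform unit vector in $E^\perp$.

It remains to compare $p'(E,z)$ with $\mu(1+b_f(z))$ at a single random
pair $(E,z)$. By Lemma~\ref{lem:level} and~\eqref{eq:small}, except with
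probability $2e^{-9\ell}$,
\[
|\calR_\alpha f(z)/\mu-1-b_f(z)|\le\Lambda/n .
\]
Fix such a $z$, and put $\psi(w)=f(\alpha z+\sqrt{1-\alpha^2}\,w)/\mu$
for unit $w\perp z$. Given $z$, the subspace $E^\perp$ can be generated
from $z^\perp$ by passing $q+K-1$ times to a uniformly random
hyperplane. The means of $\psi$ on the successive unit spheres form a
martingale with values in $[0,n]$. It starts at
$\calR_\alpha f(z)/\mu\le\frac32$ and ends at $p'(E,z)/\mu$.

Stop this martingale if it exceeds $2$. By Lemma~\ref{lem:level} with
$\sigma=0$, each increment is at most $\Lambda/n$ in absolute value,
except with conditional probability $e^{-9\ell}$. Replace the
exceptional increments by zero. This changes the path with probability
at most $ne^{-9\ell}$, and changes each conditional mean by at most
$ne^{-9\ell}$. By the maximal form of Azuma's inequality, except with
probability $e^{-5\ell}$ the martingale stays within $\Lambda\sqrt q/n$
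of its initial value. In that case it is never stopped.

So $|p'(E,z)-\mu(1+b_f(z))|\le\mu\Lambda\sqrt q/n$, except with
probability $e^{-4\ell}$. By Lemma~\ref{lem:perturb}, the last
replacement costs at most $ue^{-4\ell}+\Lambda q/n\le\Lambda/L$.\qed

\section{Proofs for Cumulants and Cancellation}
\label{app:cancel}

\subsection{Integration by Parts on $SO(n)$}

Give antisymmetric matrices the inner product
$\ip H{H'}=\frac12\mathrm{Tr}(H^\top H')$, with norm $|H|$. For a smooth
function $F$ on $SO(n)$, define $\nabla F$ by
$\ip{\nabla F(R)}H=\frac{d}{dt}F(e^{tH}R)|_{t=0}$. Let $\Delta$ be the
Laplacian, and put $\calG F=\int_0^\infty(e^{t\Delta}F-\E F)\,dt$. Since
$-\Delta\calG F=F-\E F$,
\begin{equation}
\label{eq:ibp}
\E[FF']=\E F\,\E F'+\E\ip{\nabla\calG F}{\nabla F'} .
\end{equation}
The Ricci curvature of this metric is $\rho=(n-2)/2$. The reverse local
Poincar\'e inequality~\cite[Theorem~4.7.2]{BGL14} gives
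$|\nabla e^{t\Delta}F|^2\le\rho(e^{2\rho t}-1)^{-1}e^{t\Delta}(F^2)$.
Taking norms and integrating over $t$, we obtain
\begin{equation}
\label{eq:grad}
\|\nabla\calG F\|_p\le Cn^{-1/2}\|F\|_p\qquad(p\ge2).
\end{equation}
For smooth functions $N_1,N_2,\ldots$, define
\[
\Gamma(N_1)=N_1,\qquad
\Gamma(N_1,\ldots,N_{j+1})=\ip{\nabla\calG\,\Gamma(N_1,\ldots,N_j)}{\nabla N_{j+1}} .
\]
Apply~\eqref{eq:ibp} repeatedly to $\E[N_1\cdots N_k]$, starting with
$F=N_1$. This writes the moment as
$\sum_{J\ni1}\gamma_J\,\E\prod_{i\notin J}N_i$, where $\gamma_J$ is the
sum of $\E\Gamma$ over the orderings of $J$ that begin with $1$.
Cumulants are determined by the same recursion, so
\begin{equation}
\label{eq:kappa}
\kappa(N_1,\ldots,N_k)=\sum_{\text{orderings }(i_2,\ldots,i_k)\text{ of }\{2,\ldots,k\}}
\E\,\Gamma(N_1,N_{i_2},\ldots,N_{i_k}).
\end{equation}

Now suppose $N_i=b(z_i)$, where $z_i=Rx_i$ for fixed unit vectors $x_i$.
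The operators $\nabla$ and $\calG$ commute with right translations. So
$\Gamma(N_1,\ldots,N_j)$ and $\nabla\calG\,\Gamma(N_1,\ldots,N_j)$ are
functions of $z_1,\ldots,z_j$ alone. These functions do not depend on
which vectors $x_i$ were chosen to realize the Gram matrix.

\begin{lemma}
\label{lem:gamma}
Let $b$ be regular and $k\le K$. Suppose
$|\ip{x_i}{x_j}|\le a\le\frac1{2K}$ for $i\ne j$. Then
\[
\|\Gamma(b(z_1),\ldots,b(z_k))\|_{\ell^3}\le\big(\Lambda(a+1/n)\big)^{k-1}.
\]
\end{lemma}
\begin{proof}
Write $\Gamma_j=\Gamma(b(z_1),\ldots,b(z_j))$ and
$W=\nabla\calG\Gamma_j$. Let $z=z_{j+1}$, and let $\beta\perp z$ be the
spherical gradient of $b$ at $z$. Let $\Pi$ be the projection onto the
span of $z_1,\ldots,z_j$. Rotations that fix this span pointwise do not
change $\calG\Gamma_j$, so $\Pi^\perp W\Pi^\perp=0$. Hence
\[
\Gamma_{j+1}=\ip\beta{Wz}=\ip\beta{W\Pi z}+\ip{\Pi\beta}{W\Pi^\perp z}.
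\]
The Gram matrix of $z_1,\ldots,z_j$ has eigenvalues at least $\frac12$,
so $|\Pi y|^2\le2\sum_{i\le j}\ip y{z_i}^2$ for every $y$. In
particular, $|\Pi z|\le a\sqrt{2K}$.

Given $z$, the component of each $z_i$ orthogonal to $z$ has a uniformly
random direction. So $|\Pi\beta|/|\beta|$ has $L_{\ell^5}$ norm at most
$\Lambda/\sqrt n$. Given $z_1,\ldots,z_j$, the matrix $W$ is fixed, and
$\Pi^\perp z$ has a uniformly random direction in a space of dimension
$n-j$. So $|W\Pi^\perp z|/|W|$ also has $L_{\ell^5}$ norm at most
$\Lambda/\sqrt n$. (We read $0/0$ as $0$.) By H\"older's inequality and
regularity, $|\Gamma_{j+1}|\le|W|\,\Xi$ for a random variable $\Xi$ with
$\|\Xi\|_{\ell^4}\le\Lambda\sqrt n\,(a+1/n)$. Using~\eqref{eq:grad},
\[
\|\Gamma_{j+1}\|_{\ell^4/(j+1)}\le\|W\|_{\ell^4/j}\,\|\Xi\|_{\ell^4}
\le\Lambda(a+1/n)\,\|\Gamma_j\|_{\ell^4/j}.
\]
Induction completes the proof, since $\ell^4/k\ge\ell^3$.
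\end{proof}

\subsection{Proof of Lemma~\ref{lem:cum}}

A cumulant of order $k$ is a polynomial of degree at most $k$ in the
joint moments, and the absolute values of its coefficients sum to at
most $k^{2k}$. So changing moments bounded by $2$ by at most $\delta$
changes the cumulant by at most $\Lambda^k\delta$. Write $P=P_f$.
By~\eqref{eq:small}, $\|P-b_f\|_K\le e^{-\ell^4/2}$. As $\E P=0$, this
proves the bound on $\E b_f$, and it lets us replace $b_f$ by $P$ in the
cumulant.

Put $a=\ell^9/\sqrt n$ and $\bar A=A/a$. For $J\subseteq[k]$, the moment
$\E\prod_{i\in J}P(Rx_i)$ is an orthogonally invariant polynomial in the
vectors $x_i\in\R^n$. It is therefore a polynomial $M_J(\Sigma)$ in
their Gram matrix $\Sigma$, of degree at most $D=\ell^2$.
By~\eqref{eq:small} and H\"older's inequality, $|M_J(\Sigma)|\le1$ when
$\Sigma$ is positive semidefinite with diagonal entries at most $2$. Let
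$h(t)=\sum_jh_jt^j$ be the cumulant at $\Sigma=I+t\bar A$. It too has
degree at most $D$, and we must estimate $h(a)$.

We use a consequence of Markov's inequality for polynomials. If a
polynomial of degree at most $D$ is bounded by $B$ on $[-\tau,\tau]$,
then its $j$th coefficient is at most $B(D^2/\tau)^j$ in absolute value.

\myparagraph{Degrees other than $k-1$.}
By~\eqref{eq:kappa} and Lemma~\ref{lem:gamma},
$|h(t)|\le(\Lambda(|t|+1/n))^{k-1}$ for $|t|\le\frac1{2K}$. Taking
$\tau=\frac1{2K}$ gives $|h_j|\le\Lambda^{k+j}$, and so
$\sum_{j\ge k}|h_j|a^j\le(\Lambda/\sqrt n)^k$. Taking $\tau=1/n$ gives,
for $j\le k-2$,
\[
|h_j|a^j\le\Lambda^kn^{-(k-1)+j/2}\le(\Lambda/\sqrt n)^k .
\]

\myparagraph{Degree $k-1$.}
Let $|t|\le\frac1{4K}$ and $\Sigma=I+t\bar A$. Let $G_1,\ldots,G_k$ be
centered jointly Gaussian vectors with $\E G_iG_j^\top=\Sigma_{ij}I_n$.
Let $h^G(t)$ be the joint cumulant of the variables
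\[
P(G_i/\sqrt n)=\sum_d\frac1{d!}\ip{\hat P_d}{G_i^{\otimes d}} .
\]
By Wick's formula, $h^G$ is a sum over pairings of tensor indices whose
multigraph on $[k]$ is connected. Loops contribute zero because the
tensors are traceless. Each edge $ij$ carries a factor $t\bar A_{ij}$. A
connected multigraph with $k-1$ edges is a tree, and each tree arises
from $\prod_i\deg(i)!$ pairings. Hence the coefficient of $t^{k-1}$ is
\[
h^G_{k-1}=\sum_Tt_T(P)\prod_{ij\in T}\bar A_{ij},
\qquad\text{where } t_T(P)=\alpha^{2(k-1)}\,t_T(f)/\mu^k .
\]
Let $\Sigma'$ be the Gram matrix of the vectors $G_i/\sqrt n$. By
rotation invariance, the Gaussian moments are $\E M_J(\Sigma')$.
Bernstein's inequality shows that
$\delta=\max_{i,j}|\Sigma'_{ij}-\Sigma_{ij}|$ satisfies
$\|\delta\|_D\le\Lambda/\sqrt n$. For $|s|\le1/(4K\delta)$, the matrix
$\Sigma+s(\Sigma'-\Sigma)$ is diagonally dominant with diagonal entries
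in $[0,2]$. The coefficient bound, applied in the variable $s$, gives
\[
\E|M_J(\Sigma')-M_J(\Sigma)|\le\sum_{j=1}^D\E(4KD^2\delta)^j\le\Lambda/\sqrt n .
\]
Thus $|h-h^G|\le\Lambda^k/\sqrt n$ on $[-\frac1{4K},\frac1{4K}]$. One
more use of the coefficient bound gives
$|h_{k-1}-h^G_{k-1}|\,a^{k-1}\le(\Lambda/\sqrt n)^k$. The tree sum in
the lemma is $h^G_{k-1}a^{k-1}$, so we are done.\qed

\subsection{Polynomials in Adaptively Chosen Labels}

Consider a model with $\mu/2\le p_x\le4/5$, where $\mu\le3/5$. For a
queried point $x$, put $\zeta_x=(2y_x-1)\mu/\pi_x$, with $\pi_x$ as
in~\eqref{eq:leaf}. Then $|\zeta_x|\le3$. Given everything drawn before
the label $y_x$, the variable $\zeta_x$ has mean zero and variance at
most $10\mu$. Write $\zeta^S=\prod_{x\in S}\zeta_x$, and let
$X=\{x_1,\ldots,x_q\}$ be the queried points in order.

\begin{lemma}
\label{lem:chaos}
Let $1\le k\le K$. For each set $S$ of $k$ pool points, let $c_S$ be a
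function of $\omega_S$ with $\|c_S\|_{\ell^3}\le1$ under the law that
the field assigns to $S$. Then in a run of the algorithm,
\[
\E\,\Big|\sum_{S\subseteq X,\ |S|=k}c_S\,\zeta^S\Big|\le\big(\Lambda\sqrt{1+\mu q}\big)^k .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:presample}, the terms with $|c_S|>e$ contribute at most
$(3u)^ke^{1-\ell^3}\le1$. After discarding them and rescaling, assume
$|c_S|\le1$. Put $H=\ell^4\sqrt{1+\mu q}$. For a set $J$ of $k-j$ pool
points, define
\[
Z_J(t)=\sum_{I\subseteq\{x_1,\ldots,x_t\}\setminus J,\ |I|=j}c_{I\cup J}\,\zeta^I .
\]
We want to bound $Z_\emptyset(q)$. For $j\ge1$, splitting according to
the last point of $I$ gives
\[
Z_J(t)=\sum_{s\le t,\ x_s\notin J}\zeta_{x_s}\,Z_{J\cup\{x_s\}}(s-1).
\]
Let $Z'_J(t)$ be the same sum with each factor $Z_{J\cup\{x_s\}}(s-1)$
clipped to $[-H^{j-1},H^{j-1}]$.

Fix $J$ and presample $\omega_J$. Then $Z'_J/H^{j-1}$ is a martingale
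with increments at most $3$ in absolute value and total conditional
variance at most $10\mu q$. By Freedman's inequality~\cite{Fre75},
\[
\Pr\big[\max_t|Z'_J(t)|>H^j\big]\le2\exp\Big(-\frac{H^2}{20\mu q+2H}\Big)\le e^{-\ell^3}.
\]
The event that $J\subseteq X$ and $\max_t|Z'_J(t)|>H^j$ depends only on
the leaf and on the field values at queried points. So it has
probability at most $e^{-\ell^3}$ without presampling as well. There are
at most $e^{\ell^2}$ sets $J$. If none of these events occurs, induction
on $j$ shows that $Z_J=Z'_J$ and $|Z_J(t)|\le H^j$ for all
$J\subseteq X$ and all $t$. In every case,
$|Z_\emptyset(q)|\le(3q)^k\le e^{\ell^2}$. Hence
$\E|Z_\emptyset(q)|\le H^k+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cancel}}

For $0\le\lambda\le1$, consider the model $p_x=\mu(1+B_x+\lambda N_x)$.
It satisfies $\mu/2\le p_x\le4/5$. Fix a leaf with query set $X$. For
$S\subseteq X$, put
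\[
F_S=\prod_{x\in S}(2y_x-1)\mu\prod_{x\in X\setminus S}\pi_x=\zeta^SF_\emptyset .
\]
By~\eqref{eq:leaf}, the leaf has probability $\E F_\emptyset$. Realize
the fields $z$ and $z^-$ on $X$ by two independent random rotations.
With gradients taken on $SO(n)\times SO(n)$,
\[
\frac{d}{d\lambda}\E F_\emptyset=\sum_{x\in X}\E[N_xF_{\{x\}}],
\qquad
\nabla F_S=\lambda\sum_{x\in X\setminus S}F_{S\cup\{x\}}\nabla N_x .
\]
Identities~\eqref{eq:ibp} and~\eqref{eq:kappa} hold on the product
group, and the background field is independent of both rotations. So for
an ordered list $S$ of distinct points of $X$, with
$\Gamma_S=\Gamma(N_x:x\in S)$,
\[
\E[\Gamma_SF_S]=\E\Gamma_S\,\E F_S
+\lambda\sum_{x\in X\setminus S}\E[\Gamma_{(S,x)}F_{S\cup\{x\}}].
\]
Apply this $K-1$ times and collect the orderings of each set
using~\eqref{eq:kappa}. We obtain
\begin{equation}
\label{eq:expand}
\frac{d}{d\lambda}\E F_\emptyset
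=\E\Big[F_\emptyset\sum_{S\subseteq X,\ 1\le|S|\le K}c_S\,\zeta^S\Big],
\end{equation}
where $c_S=\lambda^{|S|-1}|S|\,\kappa(N_x:x\in S)$ if $|S|<K$. If
$|S|=K$, then $c_S$ is $\lambda^{K-1}$ times the sum of $\Gamma_S$ over
all orderings of $S$. In both cases $c_S$ is a function of the field
values on $S$, and it is the same function at every leaf whose query set
contains $S$.

For $|S|<K$ we have $|c_S|\le|S|\theta^{|S|}$. For $|S|=K$, note that
$\Gamma_S$ is the sum of the corresponding expressions for $b_f(z)$ and
$-b_g(z^-)$, since these depend on different factors of the group.
Lemma~\ref{lem:gamma}, with $a=\ell^9/\sqrt n$, therefore gives
$\|c_S\|_{\ell^3}\le(\Lambda/\sqrt n)^{K-1}$.

Take absolute values in~\eqref{eq:expand} and sum over leaves. The
factor $F_\emptyset$ turns this sum into an expectation over a run of
the algorithm. By Lemma~\ref{lem:chaos},
\[
\sum_{\text{leaves}}\Big|\frac{d}{d\lambda}\E F_\emptyset\Big|
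\le\sum_{k<K}\big(\Lambda\theta\sqrt{1+\mu q}\big)^k
+\sqrt n\,\big(\Lambda\sqrt{q/n}\big)^K .
\]
Since $q/n\le1/L$, the last term is at most $\sqrt n\,e^{-2K}\le1/n$.
Integrating over $\lambda$ completes the proof.\qed

\end{document}
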